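# The Exact Minimax Regret of Dynamic Pricing Against a Discounting Buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller repeatedly sells to a strategic buyer who has a fixed private value and discount weights $\gamma_1\ge\dots\ge\gamma_T$. Zuo (2026) showed that, under geometric discounting, the minimax regret of menu mechanisms is $\Theta(T_\gamma)$, where $T_\gamma=\sum_t\gamma_t$. We determine the minimax regret exactly, for every discount sequence and every horizon. It equals $T$ divided by the expected first-passage time of an explicit random walk. Within a factor of two it is the *duration* $\sum_t(t-\frac12)\gamma_t/T_\gamma$, which can be far larger than $T_\gamma$. Under geometric discounting, two-item menus attain the exact value up to an additive constant, and posted prices attain it up to an additive $\log_2\log_2T+O(1)$. This closes the gap between the known upper and lower bounds for posted prices. We also obtain the optimal rates under polynomial discounting.

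## 1. Model and results

### 1.1 Model

We use the model of Zuo [14]. There are $T$ rounds and known weights $1=\gamma_1\ge\dots\ge\gamma_T>0$. The buyer has a fixed private value $v\in[0,1]$. The seller commits to a mechanism. In round $t$ the buyer receives an allocation $a_t\in[0,1]$ and pays $p_t$. He may quit before any round, after which all allocations and payments are zero.

The buyer maximizes $\sum_t\gamma_t(va_t-p_t)$. As in [14], he breaks ties in favor of the seller; the remark after Lemma 7 removes the need for this convention. The regret of a mechanism is $\sup_v \operatorname{Reg}(v)$, where
$$\operatorname{Reg}(v)=Tv-\sum_t p_t .$$

We consider the infimum of the regret over three classes of mechanisms.

* $R^*$ is the infimum over all mechanisms, direct or indirect, in which every type has a best response. Randomization is allowed, with payoffs evaluated in expectation.
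* $R_K$ is the infimum over deterministic mechanisms that offer, in each round, a history-dependent menu of at most $K$ allocation–payment pairs.
* $R_{\rm post}$ is the infimum over deterministic posted-price mechanisms, whose menus have the form $\{(0,0),(1,p)\}$.

Thus $R^*\le R_2\le R_{\rm post}$. *Geometric discounting* means $\gamma_t=\gamma^{t-1}$ with $0<\gamma<1$, and we then write $H=1/(1-\gamma)$.

### 1.2 Previous results

**Menus.** Zuo [14] proved $R_2=O(T_\gamma)$ for geometric discounting. He proved $R^*=\Omega(T_\gamma)$ for all sequences, extending a posted-price bound of Amin, Rostamizadeh and Syed [1]. He gives no upper bound for general sequences. Polynomial discounting was raised as a direction for future work in [1].

The exact value was known in the absence of discounting. It is $1/e$ for one round (Bergemann and Schlag [3]), and dynamics do not help when the two parties are equally patient (Balseiro, Kim and Russo [2]). Vanunts and Drutsa [13] studied a Bayesian posted-price problem with a less patient buyer and reduced it to a numerical optimization.

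**Posted prices.** Kleinberg and Leighton [9] proved that the regret is $\Theta(\log\log T)$ against a myopic buyer. For geometric discounting, following [1, 11], the best upper bounds I know of are

* $O(H\log(2H)\log\log T)$, by Drutsa [6];
* $O(H\log(2H)+\log T)$, by Haghtalab, Lykouris, Nietert and Wei [8].

The lower bound recorded in [8] is $\Omega(T_\gamma+\log\log T)$.

### 1.3 New results

Put $g(u)=\gamma_{\lceil u\rceil}$ for $0<u\le T$, and define
$$G=T_\gamma,\qquad \Gamma(s)=\int_s^Tg(u)\,du,\qquad D=\frac1G\sum_{t=1}^T\Big(t-\frac12\Big)\gamma_t,\qquad \lambda=\log_2\log_2(4T).$$
So $\Gamma(s)$ is the discount weight remaining at time $s$. Implied constants are absolute unless a subscript indicates otherwise.

**Theorem 1 (exact minimax regret).** Let $\sigma_1,\sigma_2,\dots$ be independent and uniform on $[0,T]$, and let
$$N=\min\{n:\Gamma(\sigma_1)+\dots+\Gamma(\sigma_n)>T_\gamma\}.$$
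For every horizon and every discount sequence,
$$R^*=\frac{T}{\mathbb E N},\qquad\text{and}\qquad \frac D2\le R^*\le D .$$
An explicit deterministic menu mechanism attains $R^*$.

Without discounting the summands are uniform on $[0,T]$. Then $\mathbb EN=e$, and we recover $R^*=T/e$.

**Corollary 2.**

(a) For geometric discounting with $\gamma\to1$ and $T(1-\gamma)\to\infty$,
$$\frac{R^*}{T_\gamma}\longrightarrow\kappa=\left(\int_0^\infty\frac{e^{-\gamma_E s}}{s!}\,ds\right)^{-1}\approx0.800 .$$
Here $\gamma_E$ is Euler's constant and $s!$ is the gamma function at $s+1$.

(b) For a fixed infinite discount sequence, $R^*=o(T)$ if and only if $T\gamma_T/T_\gamma\to0$.

(c) For $\gamma_t=t^{-\alpha}$ and $T\to\infty$:

| Exponent | $R^*$ |
|---|---|
| $0\le\alpha<1$ | $\Theta_\alpha(T)$ |
| $\alpha=1$ | $\sim T/\ln T$ |
| $1<\alpha<2$ | $\sim T^{2-\alpha}/((2-\alpha)\zeta(\alpha))$ |
| $\alpha=2$ | $\sim(6/\pi^2)\ln T$ |
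| $\alpha>2$ | $\Theta_\alpha(1)$ |

In particular, the bound $O(T_\gamma)$ does not extend to general sequences. For $\gamma_t=t^{-3/2}$, the sum $T_\gamma$ is bounded but the regret has order $\sqrt T$.

**Theorem 3 (small menus).**

(a) If $\gamma_{t+1}\ge\rho\gamma_t$ for all $t<T$, where $1/K<\rho\le1$, then $R_K\le R^*+2/(K\rho-1)$.

(b) For geometric discounting, $R_2\le R^*+O(1)$, uniformly in $\gamma$ and $T$.

(c) Some regularity is necessary. If $T\ge2$ and $\gamma_t=T^{-2}$ for $t\ge2$, then $R^*\le1$ but $R_K\ge T/(4K+4)$.

**Theorem 4 (posted prices).**

(a) For geometric discounting, $R_{\rm post}\le R^*+\lambda+O(1)$, uniformly in $\gamma$ and $T$.

(b) As $T\to\infty$, $R_{\rm post}\ge(1-o(1))\lambda$, uniformly over discount sequences.

(c) For $\gamma_t=t^{-\alpha}$, $R_{\rm post}=\Theta_\alpha(D+\lambda)$.

(d) Suppose the seller knows only $T$ and a number $\gamma<1$ with $\gamma_{t+1}\le\gamma\gamma_t$ for all $t<T$. There is a posted-price mechanism with regret $O\big(\min\{T,\frac1{1-\gamma}\}+\lambda\big)$ against every best response.

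Hence, for geometric discounting,
$$R_{\rm post}=\Theta(T_\gamma+\log\log T).$$
Moreover, $R_{\rm post}\sim\log_2\log_2T$ for fixed $\gamma$, and $R_{\rm post}\sim R^*$ whenever $T_\gamma/\lambda\to\infty$. Except in Theorem 4(d), our mechanisms use the exact discount sequence.

## 2. Reduction to an extremal problem on the line

Let $\tau:[0,G]\to[0,T]$ be the inverse of $\Gamma$, and **set $\tau=0$ outside $[0,G]$**. On $[0,\infty)$ the function $\tau$ is nonincreasing and $(1/\gamma_T)$-Lipschitz, with $\tau(0)=T$. Also
$$\int_0^G\tau=\int_0^T\Gamma=\int_0^Tu\,g(u)\,du=DG.\tag{1}$$

For a real random variable $X$, define
$$\Psi(X)=\sup_{z\in\mathbb R}\mathbb E\,\tau(z-X).$$
This section shows that $R^*$ is the infimum of $\Psi(X)$ over random variables with values in $[0,G]$.

The functional $\Psi$ is translation invariant. If $X$ has finite support, the supremum is attained at a support point, by monotonicity of $\tau$. We will also use the rounding bound
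$$X\le X'\le X+c\gamma_T\quad\Longrightarrow\quad\Psi(X')\le\Psi(X)+c.\tag{2}$$
Indeed, if $z<X'$ then $\tau(z-X')=0$. Otherwise the Lipschitz bound gives $\tau(z-X')\le\tau(z-X)+c$.

A *plan* is a vector $a\in[0,1]^T$. Write $x_t(a)=\sum_{s\le t}\gamma_sa_s$, and call $x(a)=x_T(a)$ its *weight*. Its *gap* is $\ell(a)=\sum_{t>t_0}(1-a_t)$, where $t_0$ is the first round with a positive allocation. The zero plan has gap $0$. For $y\ge0$ put
$$n_a(y)=\sum_{t=1}^T\frac{(x_t(a)-y)_+-(x_{t-1}(a)-y)_+}{\gamma_t}.$$
This is the undiscounted quantity delivered after the cumulative weight passes $y$. It vanishes for $y\ge x(a)$.

**Lemma 5.** For $0\le y\le x=x(a)$,
$$\tau(x-y)\le T-n_a(y)\le\tau(x-y)+\ell(a).$$

*Proof.* The case $y=x$ is immediate, so let $y<x$. Let $b_t\in[0,a_t]$ be the $t$-th summand of $n_a(y)$. Then $\sum_t\gamma_tb_t=x-y$.

Put $b(u)=b_{\lceil u\rceil}$ and $s=\tau(x-y)$. Then $\int_0^Tbg=\int_s^Tg$, that is, $\int_0^sbg=\int_s^T(1-b)g$. Since $g$ is positive and nonincreasing, $\int_0^sb\le\int_s^T(1-b)$. Hence $n_a(y)\le T-s$.

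For the other inequality, let $r$ be the first round with $b_r>0$. Then $a_r>0$ and $b_t=a_t$ for $t>r$, so $n_a(y)\ge b_r+T-r-\ell(a)$. Also $x-y\le\Gamma(r-b_r)$, so $r-b_r\le\tau(x-y)$. ∎

The next lemma uses the deviation in which one type imitates another for a while and then quits.

**Lemma 6 (lower bound).** Fix any mechanism and any selection of best responses. Let $a(v)$ be the expected allocation plan of type $v$, and write $x(v)=x(a(v))$. Then $x(\cdot)$ is nondecreasing, and
$$\operatorname{Reg}(v)\ge\int_0^v\big[T-n_{a(v)}(x(w))\big]\,dw.\tag{3}$$
Moreover, the regret is at least $\Psi(x(W))$, where $W$ is uniform on $[0,1]$.

*Proof.* Let $U(w)$ be the optimal utility of type $w$. Quitting at once shows $U(0)\ge0$. Fix $v$, write $x_t=x_t(a(v))$, and let $P_t$ be the expected discounted payment of type $v$ through round $t$. Type $w$ can imitate $v$ through round $t$ and then quit, so
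$$U(w)\ge wx_t-P_t,\tag{4}$$
with equality for $w=v$ and $t=T$.

Taking $t=T$ gives $U(w)\ge U(v)+(w-v)x(v)$ for all $v,w$. By the usual envelope argument [12], $x(\cdot)$ is nondecreasing and $U(w)=U(0)+\int_0^wx(u)\,du$. Define
$$C(y)=\int_0^1(y-x(w))_+\,dw=\max_{w\in[0,1]}\int_0^w(y-x(u))\,du .$$
Put $e_t=P_t-C(x_t)$, so that $e_0=0$. Maximizing over $w$ in (4) gives $e_t\ge-U(0)$. For $y=x(v)$ the maximum defining $C(y)$ is attained at $w=v$, so $e_T=-U(0)$. Summation by parts gives
$$\sum_{t=1}^T\frac{e_t-e_{t-1}}{\gamma_t}=\frac{e_T}{\gamma_T}-\sum_{t=1}^{T-1}\Big(\frac1{\gamma_{t+1}}-\frac1{\gamma_t}\Big)e_t\le-U(0)\le0 .$$
The revenue $\sum_t(P_t-P_{t-1})/\gamma_t$ is therefore at most
$$\sum_t\frac{C(x_t)-C(x_{t-1})}{\gamma_t}=\int_0^1n_{a(v)}(x(w))\,dw .$$
The integrand vanishes for $w\ge v$, which proves (3).

Finally, fix $z$ and let $v_z=\mathbb P(x(W)\le z)$. If $v_z=0$ then $\mathbb E\tau(z-x(W))=0$. Otherwise every $v<v_z$ has $x(v)\le z$, so (3) and Lemma 5 give
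$$\operatorname{Reg}(v)\ge\int_0^v\tau(x(v)-x(w))\,dw\ge\int_0^v\tau(z-x(w))\,dw .$$
As $v\uparrow v_z$, the right side tends to $\mathbb E\tau(z-x(W))$. ∎

For the converse, let $X$ take values in $[0,G]$ and put $C(y)=\mathbb E(y-X)_+$. A *tariff mechanism for $X$* is a menu mechanism in which allocation $a_t$ in round $t$, whenever it is offered, costs
$$p_t=\frac{C(x_{t-1}+\gamma_ta_t)-C(x_{t-1})}{\gamma_t}\in[0,a_t].\tag{5}$$
Here $x_{t-1}$ is the weight of the buyer's earlier allocations.

**Lemma 7 (implementation).** Suppose that in a tariff mechanism for $X$, every point of the support of $X$ is the weight of an available plan with gap at most $\ell$. Then the regret is at most $\Psi(X)+\ell$.

*Proof.* Type $0$ has nonpositive regret, so let $v>0$. Discounted payments telescope. Thus every plan of weight $y$, including one that ends by quitting, gives utility
$$vy-C(y)=\int_0^y\big(v-\mathbb P(X\le u)\big)\,du.$$
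This is maximized over all $y\ge0$ at $x=\min\{y:\mathbb P(X\le y)\ge v\}$, which is a support point of $X$. So some plan $a$ of weight $x$ and gap at most $\ell$ is a best response. By (5) and Lemma 5, its revenue is
$$\mathbb E\,n_a(X)\ge T\,\mathbb P(X\le x)-\mathbb E\tau(x-X)-\ell\ge Tv-\Psi(X)-\ell.\qquad∎$$

**Remark (ties).** A standard perturbation from contract theory (see, e.g., [7]) removes the tie-breaking convention. Multiply each price in round $t$ by $1-\varepsilon/\gamma_t$, where $0<\varepsilon<\gamma_T$. This adds $\varepsilon$ times a plan's original revenue to its utility. Every new best response therefore has original revenue at least that of every old best response. The perturbation itself costs the seller at most $\varepsilon T/\gamma_T$, which is arbitrarily small.

## 3. Proof of Theorem 1

Let $Y_i=\Gamma(\sigma_i)$, $S_0=0$ and $S_n=Y_1+\dots+Y_n$. Then $\mathbb P(Y_i>y)=\tau(y)/T$ for $y\ge0$. Let $V=\sum_{n\ge0}\mathbb P(S_n\in\cdot)$ be the renewal measure, and put $M=V[0,G]=\mathbb EN$. This is finite because the steps are i.i.d. and almost surely positive.

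The walk crosses each level $z\ge0$ exactly once, so
$$\int_{[0,z]}\tau(z-y)\,V(dy)=T\sum_{n\ge0}\mathbb P(S_n\le z<S_{n+1})=T.\tag{6}$$

**Lower bound.** Let $X$ take values in $[0,G]$. Fubini's theorem and (6), applied at $z=G-X$, give
$$M\,\Psi(X)\ge\int_{[0,G]}\mathbb E\,\tau(G-y-X)\,V(dy)=T .$$
By Lemma 6, every mechanism has regret at least $T/M$.

**Upper bound.** Let $X^*$ have law $V|_{[0,G]}/M$. By (6), $\Psi(X^*)=T/M$. In every round, offer all allocations in $[0,1]$ at the prices (5) for $X^*$. The plans $(0,\dots,0,\theta,1,\dots,1)$ with $\theta\in[0,1]$ have gap zero, and their weights cover $[0,G]$. By Lemma 7, the regret is at most $T/M$.

**Comparison with $D$.** By (1), $\mathbb EY_1=DG/T$. Wald's identity $\mathbb ES_N=M\,\mathbb EY_1$ now gives
$$R^*=\frac{DG}{\mathbb ES_N}.\tag{7}$$
Since $G<S_N\le2G$, we obtain $D/2\le R^*\le D$. ∎

From now on $X^*$ denotes this optimal random variable, and $q(x)=\mathbb P(X^*\le x)$.

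## 4. Asymptotics

For geometric discounting we extend the notation $\gamma_t=\gamma^{t-1}$ to all integers $t\ge1$. The functions $\Gamma$ and $\tau$ still refer to the horizon $T$. Note that $\gamma\le e^{-1/H}$.

**Lemma 8.** For geometric discounting:

1. $\tau(y')\le\tau(y)+G\ln(y/y')$ for $0<y'\le y$.
2. $\tau(\gamma_t/c)\le t+H\ln(cH)$ for integers $t\ge1$ and reals $c\ge1$.
3. $G/4\le R^*\le G\le H$.
4. On $(0,G]$, the law of $X^*$ has a density $f$ with $f(x)\le4q(x)^2/x$.

*Proof.* We have $\Gamma(u)\le\sum_{t=\lceil u\rceil}^T\gamma_t\le G\,g(u)$. Hence $-\tau'(y)=1/g(\tau(y))\le G/y$ almost everywhere on $(0,G)$. This gives part 1.

For part 2, let $n=\lceil H\ln(cH)\rceil$. Either $t-1+n\ge T$, or $\Gamma(t-1+n)\le H\gamma_t\gamma^n\le\gamma_t/c$. In both cases $\tau(\gamma_t/c)\le t-1+n$.

Integrating $(G-u)_+\le\Gamma(u)\le G\,g(u)$ and using (1) gives $G/2\le D\le G$. Part 3 follows from Theorem 1.

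For part 4, note that $Y_1$ has density $\varphi=-\tau'/T$ on $(0,G)$, with $y\varphi(y)\le G/T$. Let $f_n$ be the density of $S_n$ for $n\ge1$. By symmetry of the summands,
$$xf_n(x)=n\int_{[0,x]}(x-y)\varphi(x-y)\,\mathbb P(S_{n-1}\in dy)\le\frac GT\,n\,\mathbb P(S_{n-1}\le x).$$
Moreover,
$$\sum_{n\ge1}n\,\mathbb P(S_{n-1}\le x)=\sum_{i,j\ge0}\mathbb P(S_{i+j}\le x)\le V[0,x]^2=M^2q(x)^2 .$$
Since $f=M^{-1}\sum_{n\ge1}f_n$, we get $xf(x)\le(G/R^*)q(x)^2\le4q(x)^2$. ∎

**Proof of Corollary 2(a).** The Dickman subordinator is the driftless subordinator with Lévy measure $dy/y$ on $(0,1)$. At time $s>0$ it has a density, which equals $s\,y^{s-1}e^{-\gamma_Es}/s!$ for $0<y\le1$ (Caravenna, Sun and Zygouras [5]). It is therefore at most $1$ with probability $e^{-\gamma_Es}/s!$.

Let $\Pi$ be a Poisson process of rate $T/G$, independent of the walk, and put $\xi_s=S_{\Pi(s)}/G$. Then
$$\int_0^\infty\mathbb P(\xi_s\le1)\,ds=\frac GT\,M=\frac G{R^*}.$$
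Also $\mathbb Ee^{-\theta\xi_s}=e^{-s\psi(\theta)}$, where
$$\psi(\theta)=\theta\int_0^1e^{-\theta y}\,\frac{\tau(Gy)}G\,dy .$$

For integers $0\le k\le T$ we have $\Gamma(k)/G=(\gamma^k-\gamma^T)/(1-\gamma^T)$. In the stated limit this gives $\Gamma(Gu)/G\to e^{-u}$, and so $\tau(Gy)/G\to\ln(1/y)$. By Lemma 8(1), $\tau(Gy)/G\le\ln(1/y)$. Hence $\psi$ converges pointwise to the Laplace exponent of the Dickman subordinator, and $\mathbb P(\xi_s\le1)\to e^{-\gamma_Es}/s!$.

Finally, $\mathbb P(\xi_s\le1)\le e^{1-s\psi(1)}$, and $\psi(1)$ has a positive limit. Dominated convergence completes the proof. ∎

**Proof of Corollary 2(b).** Write $G_t=\sum_{s\le t}\gamma_s$. Then
$$\frac{T\gamma_T}{2G_T}\le\frac DT\le\frac1T\sum_{t=1}^T\frac{t\gamma_t}{G_t}.$$
The claim follows from Theorem 1 and convergence of Cesàro means. ∎

**Proof of Corollary 2(c).** Direct summation shows that $D$ has the asymptotics in the table. It remains to prove $R^*\sim D$ for $1\le\alpha\le2$.

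Lorden's inequality [10] says that, for a walk with i.i.d. positive steps, the expected overshoot of any level is at most $\mathbb EY_1^2/\mathbb EY_1$. By (7), it suffices to prove $\int\Gamma^2=o(G\int\Gamma)$.

For $\alpha=1$ we have $\Gamma(s)\le\ln(T/s)$. So $\int\Gamma^2\le2T$, whereas $G\int\Gamma\sim T\ln T$.

For $1<\alpha\le2$ we have $1\le G\le\zeta(\alpha)$, $\Gamma(s)\le s^{1-\alpha}/(\alpha-1)$ and $\int\Gamma\to\infty$. For each fixed $A>0$,
$$\int\Gamma^2\le AG^2+\frac{A^{1-\alpha}}{\alpha-1}\int\Gamma .$$
Divide by $\int\Gamma$, let $T\to\infty$, and then let $A\to\infty$. ∎

## 5. Small menus: proof of Theorem 3

Given a finite family of plans, we offer at each history exactly those allocations that continue it along a plan in the family.

**(a)** We round $X^*$ to the weight of a plan. If $X^*=0$, use the zero plan. Otherwise write $X^*=\Gamma(s-1)-d\gamma_s$ with $s\in\{1,\dots,T\}$ and $0\le d<1$. Take a base-$K$ expansion
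$$(K-1)d=\sum_{j\ge0}b_jK^{-j},\qquad b_0\in\{0,\dots,K-2\},\quad b_j\in\{0,\dots,K-1\}.$$
Set $a_t=0$ for $t<s$, and
$$a_{s+j}=1-\frac{b_j}{K-1}\,K^{-j}\,\frac{\gamma_s}{\gamma_{s+j}}\qquad(0\le j\le T-s).$$

Then $a_s>0$, and $0\le1-a_{s+j}\le(K\rho)^{-j}$ for $j\ge1$. Hence $a$ is a plan with $\ell(a)\le1/(K\rho-1)$. After an all-zero history, the next allocation is $0$ or one of $K-1$ positive numbers. Any other history determines $s$ and has at most $K$ continuations. So every menu has at most $K$ entries.

The omitted digits give
$$0\le x(a)-X^*\le\frac{\gamma_sK^{-(T-s)}}{K-1}\le\frac{\gamma_T}{K-1}.$$
Use the tariff for the random variable $x(a)$. By (2) and Lemma 7,
$$R_K\le R^*+\frac1{K-1}+\frac1{K\rho-1}\le R^*+\frac2{K\rho-1}.$$

**(b)** For $\gamma\ge2/3$, part (a) gives $R_2\le R^*+6$.

For $\gamma<2/3$ we have $H<3$. Take $a_t=1-3^{-t}b_t$ with independent fair bits $b_t$. These plans need two-item menus and have gap at most $1$. If two bit strings first differ at position $k$, their weights differ by at least $\gamma_k3^{-k}/2$. By Lemma 8(2),
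$$\Psi(x(a))\le T2^{-T}+\sum_{k\ge1}2^{-k}\big(k+H\ln(2\cdot3^kH)\big)=O(1).$$
Lemma 7 gives $R_2=O(1)$.

**(c)** Here $DG\le1$, so $R^*\le1$. Also $\tau(y)=T-T^2y\ge T/2$ for $0\le y\le\Gamma(1)/2$.

In a $K$-item mechanism the first allocation takes at most $K+1$ values, counting quitting. So the variable $x(W)$ of Lemma 6 lies in a union of $2K+2$ closed intervals of length $\Gamma(1)/2$. One of them has probability at least $1/(2K+2)$. Taking $z$ to be its right endpoint gives $\Psi(x(W))\ge T/(4K+4)$. Lemma 6 finishes the proof. ∎

## 6. Posted prices: proof of Theorem 4

A tariff mechanism that offers allocations $0$ and $1$ in every round is a posted-price mechanism. By Lemma 7, any random plan $a\in\{0,1\}^T$ with gap at most $\ell$ therefore gives
$$R_{\rm post}\le\Psi(x(a))+\ell.\tag{8}$$
Throughout this section $L=\lceil\lambda\rceil$, so $2^{2^L}\ge4T$.

A *greedy step* on a number $d\in(0,1)$ selects the least $t$ with $\gamma_t\le d$ and replaces $d$ by $d'=d-\gamma_t$. If $d'<d/2$, then $d'<\gamma_t$, so the next step selects a later round.

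### 6.1 Geometric discounting: part (a)

We first show that $L$ randomly placed rejections spread the weight of a plan well.

**Lemma 9.** For every integer $r\ge1$ there is a finitely supported random set $B_r$ of $L$ integers greater than $r$ such that $Z_r=\sum_{t\in B_r}\gamma_t$ satisfies
$$Z_r\le\gamma_r,\qquad\sum_{t\in B_r,\ t>T}\gamma_t\le2\gamma_T,\qquad\Psi(-Z_r)\le r+50H^2 .$$

*Proof.* Let $h=\lceil2H\rceil\le3H$, so that $\gamma^h\le1/3$. Put $m_k=2^{2^{k-1}+1}$ and $Q_k=m_1\cdots m_k=2^{2^k+k-1}$, with $Q_0=1$. Then $m_k/Q_{k-1}=2^{3-k}$ and $Q_L\ge T$.

Choose $J_k$ uniformly from $\{1,\dots,m_k\}$, independently for $k=1,\dots,L$. Put $I_k=J_1+\dots+J_k\le2m_k$ and
$$B_r=\{r+hI_k:1\le k\le L\}.$$
Successive terms of $Z_r$ decrease by a factor of at least $3$, which gives the first two claims.

Suppose two outcomes $J,J'$ first differ at index $k$, say with $I_k<I_k'$. Their values of $Z_r$ differ by at least
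$$\gamma_{r+hI_k}\Big(1-\sum_{i\ge1}3^{-i}\Big)\ge\frac{\gamma_{r+2hm_k}}2 .$$
By Lemma 8(2), $\tau$ of this difference is at most $r+2hm_k+H\ln(2H)$.

A random outcome first differs from a fixed one at index $k$ with probability at most $1/Q_{k-1}$. It equals the fixed one with probability $1/Q_L$. Hence
$$\Psi(-Z_r)\le\frac T{Q_L}+r+H\ln(2H)+2h\sum_{k\ge1}2^{3-k}\le1+r+H^2+48H\le r+50H^2.\qquad∎$$

**The case $H\le4$.** Buy in every round except those in $B_1$. This plan has gap at most $L$, and its weight lies in $[G-Z_1,\,G-Z_1+2\gamma_T]$. By (2), (8) and Lemma 9, $R_{\rm post}\le L+O(1)$.

**The case $H>4$.** Write $X=X^*$. We construct a random binary plan $a$ and an auxiliary random variable $X'$.

If $X\le\gamma_T$, set $X'=X$ and buy only in round $T$.

Otherwise write $X=\Gamma(s-1)-d$ with $1\le s<T$ and $0\le d<\gamma_s$. Put
$$\eta=H^{-4}\gamma_s,\qquad r=s+\lceil4H\ln H\rceil .$$
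Since $X>\gamma_{s+1}\ge\gamma_s/H$ and $\tau(X)\ge s-1$, we have
$$\gamma_r\le\eta\le H^{-3}X,\qquad r\le\tau(X)+4H^2.\tag{9}$$

Apply greedy steps to $d$ until the remainder $d^*$ is less than $\eta$. A step that selects $t$ has $\gamma_t=\gamma\gamma_{t-1}>\gamma d$, so it leaves $d'<d/H$. Thus at most four rounds are selected. They are distinct, and they lie in $(s,r]$ because $\gamma_r\le d<\gamma_s$ at each step. Call this set of rounds $A$.

Given $X$, draw $B_r$ as in Lemma 9, and set
$$X'=\Gamma(s-1)-\sum_{t\in A\cup B_r}\gamma_t=X+d^*-Z_r .$$
Let $a$ buy in all of the rounds $s,\dots,T$ except those in $A\cup B_r$.

Whether or not $X\le\gamma_T$, we now have
$$\ell(a)\le L+4,\qquad X'\le x(a)\le X'+6\gamma_T,\qquad|X'-X|\le H^{-3}X.\tag{10}$$
When $X>\gamma_T$, the middle bound accounts for the members of $A\cup B_r$ beyond round $T$.

It remains to show $\Psi(X')\le R^*+O(1)$. Fix $z$, and let $E$ be the event that $X>\gamma_T$ and $|z-X|\le H^{-2}X$.

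*Outside $E$* we claim that $\tau(z-X')\le\tau(z-X)+2$. There are three cases.

* If $X\le\gamma_T$, then $X'=X$.
* If $z<X-H^{-2}X$, then $z<X'$ and $\tau(z-X')=0$.
* If $z>X+H^{-2}X$, then $z-X'\ge(1-1/H)(z-X)=\gamma(z-X)$. By Lemma 8(1), the increase is at most $G\ln(1/\gamma)\le1/\gamma\le2$.

So the complement of $E$ contributes at most $R^*+2$ to $\mathbb E\tau(z-X')$.

*On $E$*, condition on $X$. Then $X'$ is a translate of $-Z_r$, so Lemma 9 and (9) give
$$\mathbb E[\tau(z-X')\mid X]\le\tau(X)+54H^2 .$$
The event $E$ is empty unless $z>0$, and it confines $X$ to
$$I=\Big[\frac z{1+H^{-2}},\frac z{1-H^{-2}}\Big]\cap(0,G].$$
For $x\in I$, monotonicity of $\tau$ gives $q(x)\tau(x)\le\mathbb E\tau(x-X)\le R^*\le H$. By Lemma 8(4), the contribution of $E$ is at most
$$\int_I\big(\tau(x)+54H^2\big)\frac{4q(x)^2}x\,dx\le220H^2\ln\frac{1+H^{-2}}{1-H^{-2}}\le660 .$$

Thus $\Psi(X')\le R^*+662$. Combining this with (2), (8) and (10) proves part (a). ∎

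### 6.2 The lower bound: part (b)

We adapt the counting idea of Kleinberg and Leighton [9], using (3) in place of myopic behavior. Consider a posted-price mechanism with regret $R$. We may assume $R\le\lambda$. Break any remaining ties between plans in a fixed order, so that all sets of types below are finite unions of intervals. Write $|S|$ for Lebesgue measure.

Inequality (3) has two consequences.

1. *If type $v$ rejects at least $k$ times, then $kv\le R$.* Indeed, in this case $n_{a(v)}\le T-k$.
2. *If all types in $S$ share a history through round $t$, then $|S|\le R/t$.* Indeed, for $v,w\in S$ we have $x(w)\ge x_t(a(v))$, so $n_{a(v)}(x(w))\le T-t$. Hence $R\ge t\,|S\cap[0,v]|$ for every $v\in S$.

Put $c=4\lambda+2$ and $F_0=[1-1/\lambda,1]$. We construct nested sets $F_k$ of types whose first $k$ rejections occur in the same rounds, with $|F_k|\ge c(c\lambda)^{-2^k}$.

Suppose $F_k$ is given and $(c\lambda)^{2^k}\le T$. Put
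$$t=\lceil2\lambda/|F_k|\rceil\le\frac c{2|F_k|}\le T .$$
The types in $F_k$ that have not made a $(k+1)$-st rejection by round $t$ share a history through round $t$. They therefore have measure at most $|F_k|/2$. Partition the other types by the round of that rejection. The largest part, $F_{k+1}$, has measure at least $|F_k|/(2t)\ge|F_k|^2/c$, as required.

So some type $v\ge1-1/\lambda$ rejects at least $\log_2\log_2T-\log_2\log_2(c\lambda)$ times. The first consequence gives $R\ge(1-o(1))\lambda$. ∎

### 6.3 Polynomial discounting: part (c)

The lower bound follows from Theorem 1, part (b) and $D\ge1/2$. For $\alpha<1$ the trivial upper bound $T$ suffices, so let $\alpha\ge1$.

A greedy step leaves
$$d'<(t-1)^{-\alpha}-t^{-\alpha}\le\alpha2^{\alpha+1}d^{1+1/\alpha}.$$
So there is $c_\alpha\in(0,1/2)$ such that $d\le c_\alpha$ implies both $d'<d/2$ and $d'\le d^{1+1/(2\alpha)}$. Starting from $d\le c_\alpha$, the remainder therefore falls below $\gamma_T$ within $O_\alpha(\lambda)$ steps. We stop as soon as it does, so the selected rounds are distinct and at most $T$. For $\alpha=1$ the same holds for every initial $d<1$, because $\gamma_t\ge\gamma_{t-1}/2>d/2$ at each step.

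For $\alpha>1$, take $d$ uniform on $(0,c_\alpha)$, and put $X=G-d$ and $s=1$. By (1), $\Psi(X)\le DG/c_\alpha=O_\alpha(D)$.

For $\alpha=1$, take $X$ uniform on $(0,G)$, and write $X=\Gamma(s-1)-d$ with $0\le d<\gamma_s$. By (1), $\Psi(X)\le D$.

In both cases, buy in rounds $s,\dots,T$ except those selected greedily for $d$. This plan has gap $O_\alpha(\lambda)$ and weight in $[X,X+\gamma_T]$. Now apply (2) and (8). ∎

### 6.4 Knowing only a bound on the discount factor: part (d)

The mechanism combines the ascending search of [9] with a pause after each rejection, as in [6, 11]. The improvement comes from shrinking the pauses to zero as the search proceeds.

Let $H=1/(1-\gamma)$ and $n=\lceil2\log_2H\rceil+L$. Define
$$\delta_0=1,\qquad\delta_{k+1}=\frac{\delta_k}2\min\{1,H^2\delta_k\},\qquad b_k=\lceil H\sqrt{\delta_k}\rceil,\qquad\varepsilon_k=\frac{\delta_k^2}{8b_k}.$$
Then $\delta_k\le2^{-k}$. From $k=\lceil2\log_2H\rceil$ on, the quantity $H^2\delta_k/2$ is at most $1/2$ and is squared at each step. Hence $\delta_n\le1/(2T)$. Put $\eta=\min\{1/(2T),\varepsilon_0,\dots,\varepsilon_{n-1}\}$.

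**Mechanism.** Maintain a floor $\underline p$, initially $0$, and run phases $k=0,\dots,n-1$ while rounds remain. In phase $k$, post the *test price* $\min\{1,\underline p+\varepsilon_k\}$.

* If it is accepted, it becomes the new floor and the phase continues.
* If it is rejected, post price $1$ for $b_k-1$ rounds, ignore the responses, and end the phase.

After the last phase, post $(\underline p-\eta)_+$ in all remaining rounds.

**The floor never exceeds $v$.** Accepting a test price above $v$ gives negative utility in that round, and nonpositive utility in all later test and pause rounds. Rejecting this and all later tests avoids that loss. It also reaches the final stage no later and with no higher price. So it is strictly better.

**After $k$ phases, $v-\underline p\le\delta_k$.** This is clear for $k=0$. Suppose the buyer rejects the test price of phase $k$ in round $t$, and put $u=v-\underline p\ge0$. Let $\omega_j=\gamma_{t+j}$ for $t+j\le T$, let $\omega_j=0$ otherwise, and put $\Omega=\sum_{j\ge0}\omega_j$. The hypothesis on the weights gives
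$$\sum_{j\ge i}\omega_j\le\gamma^i\Omega,\qquad\text{and hence}\qquad\sum_{j\ge0}(j+1)\omega_j\le H\Omega .$$

Accepting in every remaining round would give utility at least $(u-H\varepsilon_k)\Omega$. After a rejection all prices are at least $\underline p-\varepsilon_k$, and the first $b_k$ rounds give no positive utility. So rejecting gives at most $(u+\varepsilon_k)\gamma^{b_k}\Omega$. Optimality of the rejection implies $u(1-\gamma^{b_k})\le2H\varepsilon_k$.

We have $1-\gamma^{b_k}\ge1-e^{-b_k/H}\ge b_k/(b_k+H)$. Also, both $1$ and $H/b_k$ are at most $\min\{H,\delta_k^{-1/2}\}$. Therefore
$$u\le\frac{\delta_k^2}4\cdot\frac H{b_k}\Big(1+\frac H{b_k}\Big)\le\frac{\delta_k^2}2\min\{H^2,\delta_k^{-1}\}=\delta_{k+1}.$$

**Regret.** In phase $k$, at most $\delta_k/\varepsilon_k$ accepted test prices lie below $v$, and each costs at most $\delta_k$. The rejection and the pause cost at most $b_k$. So the phase costs at most $9b_k$. The final stage costs at most $T(\delta_n+\eta)\le1$, because every type $v>0$ strictly prefers to accept there. The total is at most
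$$1+9\sum_{k<n}b_k\le1+9(4H+n)=O(H+\lambda).$$
The regret is also at most $T$, which proves part (d). ∎
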